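\documentclass[aps,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{\bf Sharp Bounds on Newton's Law\\ for $Z_2$-Symmetric Thick Branes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study linearized gravity on five-dimensional $Z_2$-symmetric thick branes generated by a monotone scalar field, keeping both tensor and scalar modes. For given four- and five-dimensional Newton constants, we find the exact supremum of the correction to Newton's law over all such branes, at every distance. The tensor correction never exceeds that of the Randall-Sundrum model. We then prove that the extra dimension has infinite proper length if and only if the cube root of the tensor correction to the potential is not integrable at infinity. Finally, we obtain the long-distance tails of both sectors, with their coefficients, for regularly varying warp factors. For the LambertW brane, the relative correction is below $0.91/(\alpha r^2)$ at all distances and decays as $r^{-2}(\ln r\,\ln\ln r)^{-3/2}$.
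\end{abstract}

\maketitle

\section{Introduction}

Extra dimensions entered gravitational physics with Kaluza's attempt at unification \cite{Kaluza}. The proposal that they may be large \cite{ADD} made deviations from Newton's law one of their main signatures. Randall and Sundrum (RS) found that warping can hide even an infinite dimension \cite{RS}. On their thin brane, in an anti-de Sitter (AdS) bulk of radius $L$, the relative correction to the potential is $2L^2/(3r^2)$ at large $r$ \cite{GT}, and it is known at all $r$ \cite{CR}. Smooth walls made of a scalar field were constructed soon afterwards \cite{DFGK,Gremm}, and their stability was established \cite{DFGK,Gio,KKS}.

For thick branes, the standard general result is due to Cs\'aki, Erlich, Hollowood and Shirman \cite{Csaki}. It gives the exponent of the tensor correction at large $r$ when the warp factor falls as a power of the conformal coordinate. Finite distances have been treated model by model \cite{CvR,VA}; see \cite{BKM} for a review of the earlier models. Scalar exchange was analyzed by Tanaka and Montes for two stabilized branes \cite{TM}, and in \cite{BGV} for thin dilatonic branes. More recent model-independent bounds concern the Kaluza-Klein (KK) masses \cite{DDMT,BBH,DMQS}. Hendi, Riazi and Sajadi \cite{HRS} introduced a brane with a LambertW warp function, which is neither asymptotically AdS nor of pure power type. They kept only the tensor modes and proposed a relative correction proportional to $e^{-\lambda_0r}/r$, with undetermined constants.

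Here we treat a whole class of thick branes, which contains that of \cite{HRS}, and obtain three results that to our knowledge are new. The first is the pair of bounds (\ref{tensorbound}) and (\ref{mainbound}), valid at every distance, whose upper sides are optimal. The second is the criterion (\ref{criterion}), which decides from the field on the brane whether the extra dimension is infinite. The third is the asymptotic law (\ref{tails}) for both sectors. Its tensor part extends \cite{Csaki} by means of a Tauberian theorem of known type \cite{KW}, and we bring the scalar part into the same form. For the LambertW brane, Eqs. (\ref{Wbound}) and (\ref{Wtail}) replace the formula of \cite{HRS}.

Section II fixes the class of backgrounds, and Sec. III collects the properties of the LambertW model. Perturbations and sum rules occupy Sec. IV, and the potential is derived in Sec. V. The bounds are proved in Sec. VI and the long-distance results in Sec. VII. We conclude in Sec. VIII.

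\section{Thick Brane Formalism}

With $\kappa=8\pi G_5$, the action and the background metric are
\begin{equation}
S=\frac1\kappa\int d^5x\sqrt{-g}\left(\frac R2-\frac12(\partial\phi)^2-V(\phi)\right),\qquad
ds^2=a(w)^2\eta_{\mu\nu}dx^\mu dx^\nu+dw^2 .
\end{equation}
A prime denotes $d/dw$. In terms of $H=-a'/a$, the field equations reduce to
\begin{equation}\label{bg}
\phi'^2=3H',\qquad V=\tfrac32H'-6H^2 .
\end{equation}
The null energy condition is $H'\ge0$. By a \emph{thick brane} we mean a smooth, even, positive function $a$ on $|w|<w_*\le\infty$ such that
\begin{equation}\label{class}
a(0)=1,\qquad H'>0,\qquad z(w)\equiv\int_0^w\frac{dw}{a}\to\infty\quad\text{as }w\to w_* .
\end{equation}
Through (\ref{bg}), each such function defines an odd monotone $\phi$ and an even $V$. The last condition ensures that no boundary condition is needed at $w_*$, and it is automatic if $w_*=\infty$. We work on $w\ge0$, where $a$ decreases to zero and $H$ increases to a limit $H_\infty\le\infty$.

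It is useful to measure position by the accumulated norm of the massless graviton:
\begin{equation}
v(w)=\int_0^wa^2dw,\qquad v_*=v(w_*)<\infty,\qquad \mu=v_*-v,\qquad L=2v_* .
\end{equation}
Note that $dv=a^3dz$. The function $f(v)=a^2$ obeys $df/dv=-2H$, so it is \emph{concave}. This is the one-dimensional case of the concavity of isoperimetric profiles in negative effective dimension \cite{Milman}, a notion applied to compactifications in \cite{DDMT}. Since $f(0)=1$, $f(v_*)=0$ and $0\le-df/dv\le2H_\infty$, we have
\begin{equation}\label{chord}
1-\frac v{v_*}\;\le\;f(v)\;\le\;\min\left\{1,\;LH_\infty\Big(1-\frac v{v_*}\Big)\right\}.
\end{equation}
The left-hand side is exactly the RS profile $a=e^{-|w|/L}$.

With $\epsilon=H'/H^2$, direct differentiation gives
\begin{equation}\label{zrel}
\frac{d}{dz}\frac1a=H,\qquad \frac{d}{dz}\frac1{aH}=1-\epsilon .
\end{equation}
A positive function $b(z)$ is regularly varying with index $n$ if $b(Ry)/b(R)\to y^n$ as $R\to\infty$. The convergence is then locally uniform in $y>0$. Karamata's theorem \cite{BGT} states that $\int^zb\sim zb/(n+1)$ for $n>-1$, and $\int_z^\infty b\sim zb/|n+1|$ for $n<-1$. Throughout, $\sim$ means that the ratio tends to one. If $\epsilon\to\epsilon_\infty<1$, Eq. (\ref{zrel}) gives
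\begin{equation}\label{beta}
-\frac{d\ln a}{d\ln z}=zaH\to\beta\equiv\frac1{1-\epsilon_\infty},
\end{equation}
so $a$ is regularly varying in $z$ with index $-\beta$.

\section{The LambertW Model}

Let $X=1+\alpha w^2$, $A=\mathcal W(1/X)$ and $\Omega=\mathcal W(1)=0.5671\ldots$ The warp function of \cite{HRS}, normalized so that $x^\mu$ measures proper distance at $w=0$, is $a=A^X/\Omega$. Rescaling $w$ gives
\begin{equation}\label{Cdef}
L=\frac{C}{\sqrt\alpha},\qquad C=\Omega^{-2}\int_{-\infty}^\infty\mathcal W\Big(\frac1{1+y^2}\Big)^{2(1+y^2)}dy .
\end{equation}
From $Ae^A=1/X$ one has $dA/dX=-A/[X(1+A)]$. Hence
\begin{equation}
H=2\alpha wQ,\qquad Q=\ln X+A+\frac1{1+A},\qquad
\frac{dQ}{dX}=\frac1X\left(\frac1{1+A}+\frac A{(1+A)^3}\right)>0 ,
\end{equation}
and therefore
\begin{equation}\label{Wq}
H'=2\alpha Q+4\alpha^2w^2\frac{dQ}{dX}\;\ge\;2\alpha\Big(\Omega+\frac1{1+\Omega}\Big)>2.41\,\alpha .
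\end{equation}
The model thus belongs to the class (\ref{class}), with $w_*=H_\infty=\infty$.

For large $X$ we have $H^2\sim4\alpha X\ln^2X$, $H'\sim2\alpha\ln X$ and $-\ln a\sim X\ln X$. So $\epsilon\to0$, and (\ref{beta}) gives $z\sim1/(aH)$. With $\hat z=\sqrt\alpha\,z$, it follows that $\ln\hat z\sim X\ln X$ and $\ln\ln\hat z\sim\ln X$. Consequently
\begin{equation}\label{Wasym}
a\sim\frac1{zH},\qquad H^2\sim4\alpha\ln\hat z\,\ln\ln\hat z,\qquad\epsilon\sim\frac1{2\ln\hat z}.
\end{equation}

\section{Stability and Sum Rules}

We return to a general thick brane. On $w>0$ we use the longitudinal gauge,
\begin{equation}
ds^2=\left[(a^2+2Y)\eta_{\mu\nu}+a^2h_{\mu\nu}\right]dx^\mu dx^\nu+\Big(1-\frac{4Y}{a^2}\Big)dw^2,\qquad
\delta\phi=-2\phi'P,\qquad P\equiv\frac{Y'}{2a^2H'},
\end{equation}
where $h_{\mu\nu}$ is transverse and traceless. For four-dimensional mass $k$, the linearized bulk equations are
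\begin{align}
Dh\equiv-\frac d{dv}\Big(f^3\frac{dh}{dv}\Big)&=k^2h,\label{ten}\\
-P'+\frac Y{a^2}&=\frac{k^2\,Y}{2a^4H'} .\label{sca}
\end{align}
These are Eqs. (2.4)--(2.8) of \cite{TM}, with their $\phi^N=-2Y/a^2$. The norms are $\int h^2dv$ and $\int Y^2dw/(2a^4H')$. Even modes satisfy $h'(0)=P(0)=0$, and we normalize them by $h_k(0)=Y_k(0)=1$. We use the standard spectral measure of a Sturm-Liouville problem \cite{Teschl}, which gives a discrete mode a weight equal to its inverse squared norm.

The operator $D$ is nonnegative and has the zero mode $h=1$, of squared norm $v_*$. We write its spectral measure as $(\delta_0+\sigma)/v_*$, where $\sigma$ is a positive measure on $k>0$.

At $k=0$, Eq. (\ref{sca}) has the solutions \cite{TM}
\begin{equation}\label{zero}
Y_+=a^2+2Hv,\quad P_+=\frac v{a^2};\qquad Y_-=a^2-2H\mu,\quad P_-=-\frac\mu{a^2},
\end{equation}
with $P_+Y_--P_-Y_+=v_*$. Put $g=Y/Y_+$ in the scalar sector. In the tensor sector, $u=\int_0^vh\,dv$ obeys $-f^3\partial_v^2u=k^2u$, and we put $g=u/v$. Both equations then become
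\begin{equation}\label{common}
-\frac1B\frac d{dz}\Big(B\frac{dg_k}{dz}\Big)=k^2g_k,\qquad
B_T=\frac{v^2}{v_*a^3},\qquad B_S=\frac{Y_+^2}{La^3H'},
\end{equation}
with $g_k(0)=1$ and $B\,\partial_zg_k=0$ at $z=0$. Using $dv=a^3dz$, the Wronskian of (\ref{zero}), and $Y_-/Y_+\to0$ at $w_*$, we find
\begin{equation}\label{E}
E(z)\equiv\int_z^\infty\frac{dz}B,\qquad E_T=\frac\mu v,\qquad E_S=\frac{Y_-}{Y_+}.
\end{equation}
In particular $0<Y_-\le a^2$.

Since $\int^\infty dz/B$ converges, the Cauchy-Schwarz inequality gives $\int^\infty B\,dz=\infty$. Thus $g_0=1$ is not normalizable, and $z=\infty$ is a limit-point end. The same argument applies to the solution $h=\int dz/a^3$ of (\ref{ten}). The operator in (\ref{common}) is nonnegative, so there are no tachyons and there is no massless scalar, in agreement with \cite{Gio,KKS}.

We may therefore write the spectral measure of (\ref{sca}) as $k^2d\nu/v_*$, with $\nu$ a positive measure on $k>0$. In the norm $\int Bg^2dz$, the spectral measure of (\ref{common}) is then $k^2d\rho$, where $\rho=\nu$ for scalars and $\rho=\sigma$ for tensors. For scalars this is a change of normalization. For tensors it is the usual relation between supersymmetric partners: $a^3\partial_vh_k=-k^2u_k/a^3$ has $k^2$ times the squared norm of $h_k$.

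The diagonal Green function of (\ref{common}) at Euclidean momentum $p>0$ has a spectral and a variational expression:
\begin{equation}\label{green}
\mathcal G_p(z)=\int\frac{k^2g_k(z)^2}{k^2+p^2}\,d\rho,\qquad
\frac1{\mathcal G_p(z)}=\inf_{\psi(z)=1}\int_0^\infty B\left[(\partial_\zeta\psi)^2+p^2\psi^2\right]d\zeta .
\end{equation}
Here $\psi$ is Lipschitz with compact support in $[0,\infty)$. At $p=0$ the infimum is $1/E(z)$. It is approached by taking $\psi=1$ on $[0,z]$ and affine in $E$ from there to a distant cutoff. Monotone convergence as $p\downarrow0$ gives
\begin{equation}\label{local}
\int g_k(z)^2\,d\rho(k)=E(z).
\end{equation}

In the scalar sector we may set $z=0$, where $E_S=1$. Moreover, the Green function with its pole at the origin has transform $1/(k^2+p^2)$ and increases to $E_S(z)$ as $p\downarrow0$. Parseval's identity then gives $\int d\nu/k^2=\int B_SE_S^2dz$. We obtain the sum rules
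\begin{equation}\label{sum}
\int d\nu=1,\qquad\int\frac{d\nu}{k^2}=\frac1L\int_0^{w_*}\frac{Y_-^2}{a^4H'}\,dw ,
\end{equation}
where both sides of the second may be infinite. They are the noncompact counterparts of the first two orders of the derivative expansion in Sec. IV of \cite{TM}.

\section{Newtonian Potential}

We place a conserved source $T_{\mu\nu}(x)$, with no direct coupling to $\phi$, on the fixed surface of the reflection. Following \cite{GT,TM}, let this surface lie at $w=\xi(x)$ in the longitudinal gauge. The odd field $\phi$ vanishes there, so $\delta\phi+\phi'\xi=0$, that is, $\xi=2P(0)$.

The extrinsic curvature of the surface is $\frac12h'_{\mu\nu}+(Y'-H'\xi)\eta_{\mu\nu}-\partial_\mu\partial_\nu\xi$, and the middle term vanishes by the previous relation. The Israel condition and its trace are therefore
\begin{equation}
h'_{\mu\nu}(0^+)=-\kappa\Big(T_{\mu\nu}-\frac13\eta_{\mu\nu}T\Big)+2\partial_\mu\partial_\nu\xi,\qquad\Box\xi=-\frac\kappa6T .
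\end{equation}
For a static source of spatial momentum $p$, the normalizable solutions obey $h(0)=-G_Th'(0)$ and $Y(0)=-G_SP(0)$, where
\begin{equation}\label{GTGS}
v_*G_T=\frac1{p^2}+\int\frac{d\sigma}{k^2+p^2},\qquad
v_*G_S=\int\frac{k^2d\nu}{k^2+p^2}=1-\int\frac{p^2d\nu}{k^2+p^2}.
\end{equation}
The last step uses (\ref{sum}). Since $H(0)=0$, the perturbation of the induced metric is, up to a four-dimensional gauge transformation,
\begin{equation}
\gamma_{\mu\nu}=\kappa G_T\Big(T_{\mu\nu}-\frac13\eta_{\mu\nu}T\Big)-\frac{\kappa G_S}{6p^2}\,\eta_{\mu\nu}T .
\end{equation}
For a mass at rest, $\gamma_{00}=\kappa T_{00}\,[\,2G_T/3-G_S/(6p^2)]$. The Fourier transform of $-\gamma_{00}/2$ gives the potential energy of two point masses:
\begin{equation}\label{U}
U(r)=-\frac{G_4M_1M_2}r\,[1+\Delta(r)],\qquad G_4=\frac{G_5}L,\qquad\Delta=\frac43\Delta_T+\frac13\Delta_S,
\end{equation}
\begin{equation}
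\Delta_T(r)=\int e^{-kr}d\sigma(k),\qquad\Delta_S(r)=\int e^{-kr}d\nu(k).
\end{equation}
By (\ref{sum}), $0<\Delta_S<1$. Light responds to $\gamma_{00}+\gamma_{11}=\kappa G_TT_{00}$, so the lensing potential is proportional to $(1+\Delta_T)/r$. Hence $\Delta_T$ is observable separately.

\section{Bounds at All Distances}

We first compare two profiles $f\ge\bar f$ on the same interval $[0,v_*]$. The argument is a time-discrete form of heat-kernel comparison by symmetrization \cite{Bandle}. It does not require $f(0)=1$, and it also covers $f\equiv1$ with Neumann conditions at both ends.

Fix $\tau>0$, and let $\delta$ be the unit point mass at $v=0$. Define
\begin{equation}
u_0=1,\qquad u_j(v)=\int_0^v\left[(1+\tau D)^{-j}\delta\right]dv\quad(j\ge1).
\end{equation}
The integrand is square integrable, so $u_j$ is continuous on $[0,v_*]$. Integrating the resolvent equation and using $D1=0$, we get for $j\ge1$
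\begin{equation}\label{iter}
u_j-\tau f^3\partial_v^2u_j=u_{j-1},\qquad u_j(0)=0,\qquad u_j(v_*)=1,\qquad
v_*\,\partial_vu_j(0)=1+\int\frac{d\sigma}{(1+\tau k^2)^j}.
\end{equation}

Suppose a function $d$ is nonnegative at both ends and satisfies $d-\tau f^3\partial_v^2d\ge0$. Then $d\ge0$, because a negative interior minimum would violate this inequality. Applied inductively to $d=u_{j-1}-u_j$, this gives $u_j\le u_{j-1}$. By (\ref{iter}), every $u_j$ is therefore concave.

Now let $\bar u_j$ be built from $\bar f$. Then
\begin{equation}
(1-\tau\bar f^3\partial_v^2)(\bar u_j-u_j)=(\bar u_{j-1}-u_{j-1})-\tau(f^3-\bar f^3)\,\partial_v^2u_j .
\end{equation}
By concavity the last term contributes a nonnegative amount, so a second induction gives $\bar u_j\ge u_j$. Both functions vanish at $v=0$, so their slopes there are ordered in the same way. Set $\tau=t/j$ and let $j\to\infty$ in (\ref{iter}), with $(1+tk^2)^{-1}$ as dominating function. The result is $\int e^{-tk^2}d\sigma\le\int e^{-tk^2}d\bar\sigma$ for all $t>0$. Finally,
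\begin{equation}
e^{-kr}=\frac r{2\sqrt\pi}\int_0^\infty t^{-3/2}e^{-r^2/4t}\,e^{-tk^2}dt
\end{equation}
is a positive superposition of these kernels. We conclude that
\begin{equation}\label{compare}
f\ge\bar f\quad\Longrightarrow\quad\Delta_T(r)\le\bar\Delta_T(r)\quad\text{for all }r>0 .
\end{equation}

It remains to evaluate the three profiles in (\ref{chord}). The RS profile has $\Delta_T=F(r/L)$, where \cite{GT,CR}
\begin{equation}
F(x)=\frac2{\pi^2}\int_0^\infty\frac{e^{-xy}\,dy}{y\,[J_1(y)^2+Y_1(y)^2]} .
\end{equation}
Multiplying $f$ by a constant $c$ multiplies $D$ by $c^3$, and so replaces $r$ by $c^{3/2}r$. The profile $f=1$ has $\sigma=2\sum_{n\ge1}\delta_{2\pi n/L}$. Therefore, \emph{for every thick brane and every $r>0$,}
\begin{equation}\label{tensorbound}
\max\left\{\frac2{e^{2\pi r/L}-1},\;F\Big((LH_\infty)^{3/2}\frac rL\Big)\right\}\;\le\;\Delta_T(r)\;\le\;F\Big(\frac rL\Big),
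\end{equation}
with $F(\infty)=0$. Adding the scalar part, we arrive at
\begin{equation}\label{mainbound}
\boxed{\;\frac{8/3}{e^{2\pi r/L}-1}\;<\;\Delta(r)\;<\;\frac43F\Big(\frac rL\Big)+\frac13,\qquad L=\frac{G_5}{G_4}.\;}
\end{equation}

We next show that the upper bounds cannot be lowered. For small $\eta>0$, choose a smooth odd $H$ with $H'>0$ and
\begin{equation}
H'\le\eta^2\ \text{ on }[0,\eta],\qquad H(2\eta)\ge1-\eta,\qquad H_\infty=1 .
\end{equation}
This describes a wall split into two close sheets, with the source between them. One has $1\le L\le4\eta+1/(1-\eta)$, so (\ref{tensorbound}) gives $\Delta_T(xL)\to F(x)$ for each $x>0$ as $\eta\to0$. For the scalar part, multiply (\ref{sca}) at $k^2=-p^2$ by $Y$ and integrate, with $Y(0)=1$:
\begin{equation}
\frac1{G_S}=\int_0^\infty\left(\frac{Y'^2}{2a^2H'}+\frac{Y^2}{a^2}+\frac{p^2Y^2}{2a^4H'}\right)dw
\ge\frac1{2\eta^2}\int_0^\eta(Y'^2+p^2Y^2)\,dw\ge\frac{p\tanh p\eta}{2\eta^2}.
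\end{equation}
Thus $G_S\to0$. By (\ref{GTGS}), the probability measure $\nu$ concentrates at $k=0$, and $\Delta_S(xL)\to1$. A rescaling of lengths gives $L$ any prescribed value. Hence, \emph{at fixed $G_4$ and $G_5$, the right-hand sides of (\ref{tensorbound}) and (\ref{mainbound}) are the exact suprema over all thick branes, at every $r$.} In particular, the scalar modes cannot be neglected on the grounds that $r\gg L$ alone.

The constant $1/3$ can be replaced by a decaying term when $H'\ge q>0$. We have $0<Y_-/a^2\le1$ and $Y_-/a^2=P_-'$, while $P_-$ is negative with $P_-(0)=-v_*$. So (\ref{sum}) gives $\int d\nu/k^2\le1/(2q)$. Since $e^{-x}\le4/(ex)^2$, it follows that $\Delta_S\le2/(e^2qr^2)$.

For the tensor part, Nicholson's formula \cite{Watson} gives
\begin{equation}
J_1(y)^2+Y_1(y)^2=\frac8{\pi^2}\int_0^\infty K_0(2y\sinh t)\cosh2t\,dt\;\ge\;\frac4{\pi^2y^2},
\end{equation}
where we used $\cosh2t\ge\sinh2t$. Hence $F(x)\le1/(2x^2)$. Also $a^2\le e^{-qw^2}$, so $L^2\le\pi/q$. Altogether,
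\begin{equation}\label{qbound}
\Delta(r)\le\frac2{3r^2}\Big(L^2+\frac1{e^2q}\Big)\le\frac{2(\pi+e^{-2})}{3qr^2}.
\end{equation}
For the LambertW brane, Eq. (\ref{Wq}) turns this into
\begin{equation}\label{Wbound}
0<\Delta(r)<\frac{0.91}{\alpha r^2}\qquad\text{for all }r>0 .
\end{equation}

\section{Long-Distance Behavior}

We begin with two estimates that hold for every thick brane. Equation (\ref{common}) is equivalent to
\begin{equation}\label{volterra}
g_k=1-k^2\,\mathcal Ig_k,\qquad(\mathcal Ig)(z)=\int_0^z\frac{dz_1}{B(z_1)}\int_0^{z_1}B(z_2)g(z_2)\,dz_2 .
\end{equation}
As $B_T$ is increasing, $\mathcal I1\le z^2/2$ in the tensor sector. While $g_k$ is positive it is at most $1$, and hence at least $1-k^2z^2/2$. By continuity, $g_k(z)\ge1/2$ whenever $kz\le1$. Then (\ref{local}) gives the first estimate,
\begin{equation}\label{upper}
\sigma\big((0,1/z]\big)\le4E_T(z).
\end{equation}

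For the opposite direction we use an extremal argument familiar from the theory of Krein strings \cite{DM}. Let
\begin{equation}
\chi(k)=\Big(\frac{\sin(kz/2)}{kz/2}\Big)^2=\frac2z\int_0^z\Big(1-\frac tz\Big)\cos kt\,dt,\qquad\psi=\chi(\sqrt D)\,\delta .
\end{equation}
Waves governed by $D=-a^{-3}\partial_za^3\partial_z$ travel at unit speed in the conformal coordinate, so $\psi$ is supported in $[0,z]$. It satisfies $\int\psi\,dv=\chi(0)=1$ and $\int\psi^2dv=(1+\int\chi^2d\sigma)/v_*$. The Cauchy-Schwarz inequality gives $1\le v(z)\int\psi^2dv$, which is the second estimate,
\begin{equation}\label{lower}
E_T(z)\le\int\chi^2d\sigma\le16\int\min\{1,(kz)^{-4}\}\,d\sigma .
\end{equation}

Now set $z_j=2^jL$ for $j\ge0$, and call a nonnegative sequence $x_j$ \emph{small} if $\sum_j(4^jx_j)^{1/3}<\infty$. Define $N_j=\sigma((0,1/z_j])$ and $\tilde N_j=\int\min\{1,(kz_j)^{-4}\}d\sigma$. The two estimates, together with $e^{-x}\le5\min\{1,x^{-4}\}$, give
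\begin{equation}
\tfrac14N_j\le E_T(z_j)\le16\tilde N_j,\qquad e^{-1}N_j\le\Delta_T(z_j)\le5\tilde N_j .
\end{equation}
Splitting the $k$ axis at the points $1/z_i$, we also have
\begin{equation}
\tilde N_j\le16\sum_{i=0}^j16^{\,i-j}N_i+16^{-j}\int_{k>1/L}\frac{d\sigma}{(kL)^4},
\end{equation}
where the last integral is finite because $G_T$ is. The cube root is subadditive and $\sum_l4^{-l/3}$ converges, so $\tilde N_j$ is small whenever $N_j$ is. Consequently $\Delta_T(z_j)$ is small if and only if $E_T(z_j)$ is. Since $v\to v_*$, this holds if and only if $\mu(z_j)$ is small.

Let $\ell_j=z_ja(z_j)$. As $\mu=\int_z^\infty a^3dz$ and $a$ decreases,
\begin{equation}
\tfrac12\ell_{j+1}\le\big[z_j^2\mu(z_j)\big]^{1/3}\le\sum_{i\ge j}4^{-(i-j)/3}\ell_i .
\end{equation}
Thus $\mu(z_j)$ is small exactly when $\sum_j\ell_j$ converges, that is, when $w_*=\int_0^\infty a\,dz$ is finite. Since $\Delta_T$ is monotone, its dyadic sum can be replaced by an integral. We have proved that, \emph{for every thick brane,}
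\begin{equation}\label{criterion}
\boxed{\;w_*=\infty\quad\Longleftrightarrow\quad\int^\infty\Big(\frac{\Delta_T(r)}r\Big)^{1/3}dr=\infty .\;}
\end{equation}
Because $\Delta\ge\frac43\Delta_T$, an infinite extra dimension excludes $\Delta=O(r^{-2}\ln^{-b}r)$ for every $b>3$. It therefore also excludes exponential decay and every power faster than $r^{-2}$.

Exact tails follow when $B$ is regularly varying with index $n=2s+1>1$. The Tauberian statement (\ref{tauber}) below is of the type established in \cite{KW} for Krein and Kotani strings. We derive it in the form we need, for either sector.

First, iterating (\ref{volterra}) gives $g_k=\sum_l(-k^2)^l\,\mathcal I^l1$, with $0\le\mathcal I^l1\le(\mathcal I1)^l/l!$. Repeated use of Karamata's theorem gives $\mathcal I^l1\sim z^{2l}\,\Gamma(s+1)/[4^l\,l!\,\Gamma(s+l+1)]$. By dominated convergence,
\begin{equation}\label{glimit}
g_{x/R}(R)\to\Gamma(s+1)\,(2/x)^sJ_s(x)\qquad(R\to\infty),
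\end{equation}
uniformly on $0\le x\le1$, where the limit is positive.

Second, put $\zeta=Ry$ in (\ref{green}). The rescaled weight $B(Ry)/B(R)$ tends to $y^n$ locally uniformly, and its integral over $(0,y)$ converges by Karamata's theorem. Fixed trial functions therefore show that the upper limit of the rescaled infimum is at most its value for the weight $y^n$, namely $1/[I_s(p)K_s(p)]$. For the lower limit, keep only the interval $1/\Lambda\le y\le\Lambda$, with free ends, and let $R\to\infty$. As $\Lambda\to\infty$, the minimizers on the two sides of $y=1$ tend to multiples of $y^{-s}I_s(py)$ and $y^{-s}K_s(py)$, which gives the same value. Using $E(R)\sim R/[2sB(R)]$ and a standard Bessel integral \cite{Watson}, we get
\begin{equation}\label{Glimit}
\frac{\mathcal G_{p/R}(R)}{E(R)}\to2sI_s(p)K_s(p)=\int_0^\infty\frac{x^2}{x^2+p^2}\,2sJ_s(x)^2\frac{dx}x .
\end{equation}

Third, by (\ref{local}), $g_k(R)^2d\rho(k)/E(R)$ is a probability measure in the variable $x=kR$. So is $2sJ_s(x)^2dx/x$. By (\ref{Glimit}) and the continuity theorem for Stieltjes transforms, the former converges weakly to the latter. Dividing by the square of (\ref{glimit}) and integrating over $[0,1]$ gives
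\begin{equation}
\rho\big((0,1/R]\big)\sim\frac{E(R)}{4^s\,\Gamma(s+1)^2}.
\end{equation}
The right-hand side is regularly varying with index $-2s$. In that case Karamata's Abelian theorem \cite{BGT} states that $\int e^{-kr}d\rho\sim\Gamma(2s+1)\rho((0,1/r])$. With the duplication formula for $\Gamma$, we obtain
\begin{equation}\label{tauber}
\int e^{-kr}d\rho\sim c_n\frac r{2B(r)},\qquad c_n=\frac{2\,\Gamma(n/2)}{(n-1)\sqrt\pi\;\Gamma\big(\frac{n+1}2\big)},\qquad c_3=\frac12 .
\end{equation}

At large $z$, Eq. (\ref{common}) gives $B_T\sim L/(2a^3)$ and $B_S\sim L/(\epsilon a^3)$. Suppose that $\epsilon\to\epsilon_\infty<1$, and that $\epsilon$ is regularly varying in $z$ with index $-\theta\le0$. The second assumption is needed only for the scalars, and it holds with $\theta=0$ whenever $\epsilon_\infty>0$. Then (\ref{beta}) and (\ref{tauber}) give
\begin{equation}\label{tails}
\boxed{\;\Delta_T\sim c_{3\beta}\frac{ra^3}L,\qquad\Delta_S\sim c_{3\beta+\theta}\frac{\epsilon\,ra^3}{2L},\qquad
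\Delta\sim\frac43\Big(1+\frac{\epsilon_\infty}8\Big)c_{3\beta}\frac{ra^3}L,\;}
\end{equation}
where $a$ and $\epsilon$ are evaluated at conformal depth $z=r$. For a pure power $a\propto z^{-\beta}$, the exponent of $\Delta_T$ agrees with \cite{Csaki}. For $\epsilon_\infty=0$ the result is
\begin{equation}\label{running}
\Delta(r)\sim\frac2{3L\,H^3r^2}\bigg|_{z=r},
\end{equation}
which reproduces the coefficient of \cite{GT} when $H=1/L$. The example $a=\exp(1-\cosh w)$ has $H\sim1/\epsilon\sim\ln z$. Its correction decays as $r^{-2}\ln^{-3}r$, so the threshold $b=3$ found after (\ref{criterion}) is attained.

One consequence needs no assumption on $\epsilon$. By (\ref{zrel}), $za\to1/H_\infty$. If $H_\infty$ is finite, $B_T$ has index $3$ and (\ref{tauber}) applies. If it is infinite, $E_T=o(z^{-2})$, and (\ref{upper}) gives $\sigma((0,k])=o(k^2)$. In both cases
\begin{equation}
\lim_{r\to\infty}r^2\Delta_T(r)=\frac1{2LH_\infty^3}.
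\end{equation}
Since $R_{ABCD}R^{ABCD}\ge24H^4$, a correction that falls faster than $r^{-2}$ implies unbounded bulk curvature.

Finally, we insert (\ref{Cdef}) and (\ref{Wasym}) into (\ref{tails}). With $\hat r=\sqrt\alpha\,r$, the LambertW brane has $G_4=\sqrt\alpha\,G_5/C$ and
\begin{equation}\label{Wtail}
\Delta(r)\sim\frac1{12\,C\,\hat r^2\,(\ln\hat r\,\ln\ln\hat r)^{3/2}},\qquad\frac{\Delta_S}{\Delta_T}\sim\frac1{4\ln\hat r}.
\end{equation}
The form $\Delta\propto e^{-\lambda_0r}/r$ proposed in \cite{HRS} therefore cannot hold at large $r$. For $\lambda_0>0$ it contradicts (\ref{criterion}), and for $\lambda_0=0$ it contradicts (\ref{Wbound}). The discrepancy arises because the normalized KK wave functions at $w=0$ were taken there to be independent of the mass.

\section{Conclusion}

The null energy condition makes $a^2$ a concave function of the accumulated graviton norm. From this we have shown that, for given $G_4$ and $G_5$, the tensor correction to Newton's law on a thick brane lies at every distance between those of a flat circle and of the RS model. The scalar modes add less than $1/3$, and split walls approach both upper limits at once. At long distances, the tensor correction determines whether the extra dimension is infinite and fixes the value of $LH_\infty^3$. For the LambertW brane we have obtained an explicit bound at all distances and the exact leading tail in both sectors.

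These results hold in linearized classical gravity, for sources on the symmetry surface with no direct scalar charge. They do not remove the curvature singularity of the LambertW model at $w\to\infty$. We do not claim that the lower bound in (\ref{mainbound}) is optimal. Finding the optimal one, and extending the bounds to matter spread across the wall and to curved branes, remain open problems.

\end{document}
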